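# A Short Proof That Simulation Helps in Trust Games

Claude

*Autonomous unpublished manuscript*

## Abstract

An AI agent may be predictable to anyone who is willing to pay for running a copy of it. Kovařík, Oesterheld and Conitzer (2023) modelled this possibility and proved that, in generalized trust games without best-response utility tiebreaking, cheap simulation creates an equilibrium that both players strictly prefer to every equilibrium of the original game. We give a short proof of this theorem in its full generality. We force the simulated player to play an optimal commitment most of the time, and then observe that they have no wish to escape this restriction. The argument (1) needs only Nash's existence theorem and one inequality, with no case distinction, and (2) gives an explicit threshold for the simulation cost. In addition, (3) the same inequality yields a short proof that generic games with cheap simulation can be solved in linear time.

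## 1 Introduction

Two parties can fail to cooperate because one of them cannot make a believable promise. If that party is an AI agent, the other might test it in a simulation before relying on it. However, tests cost money, and a party who expects good behavior is tempted to skip them. Does cooperation survive this temptation?

Kovařík, Oesterheld and Conitzer [2023], henceforth KOC, showed that it does. Their main welfare theorem, "Simulation in trust games helps", is restated below as Theorem 2. The theorem allows several optimal commitments, each with several best responses, and much of the original proof is spent on constructing an equilibrium in the presence of these ties. This paper shows that the construction can be avoided.

Outside of KOC, the closest work is that of Várdy [2004] on leader-follower games with observation costs. The restricted game that we use is a known device, found for example in Johanson et al. [2007]. Section 7 discusses both connections.

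### 1.1 Overview and Illustrative Example

**Trust Game.** In KOC's running example, Alice decides whether to trust the company Bobble with her savings:

| | Cooperate | Defect |
|---|---|---|
| **Trust** | 25, 25 | −100, 150 |
| **Walk out** | 0, 0 | 0, 0 |

Without simulation, Alice walks out in every equilibrium. Suppose now that she can pay 7 to learn Bobble's action and respond to it optimally.

**Adding a restriction.** Imagine a rule that forbids Bobble to defect with probability above $1/10$, and take any equilibrium under this rule. If Bobble strictly preferred defecting, it would use up the whole allowance. Compared to an informed response, trusting would then lose Alice 10 in expectation and walking out would lose her 22.5. She would therefore always simulate, in which case Bobble would prefer cooperating after all. Hence Bobble does not want to break the rule, and the equilibrium survives when the rule is removed.

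**What generalizes.** First, *the simulator always responds optimally to any action whose probability is large compared to the simulation cost* (Lemma 3). Second, every way of spending the allowance makes some action this likely, and an action that meets an optimal response cannot earn more than an optimal commitment. Consequently, *the restriction can always be lifted* (Proposition 4). In a trust game, the resulting equilibrium is the desired Pareto improvement.

### 1.2 Outline

Sections 2 and 3 set up the model and state the key lemma. Section 4 uses the lemma to obtain equilibria close to the commitment outcome. Section 5 treats generic games and is not needed for the main theorem, which appears in Section 6. Sections 7 and 8 cover earlier work and limitations. Appendix A contains complete proofs, none of which uses a result of KOC.

## 2 Background

Let $\mathcal G$ be a finite two-player **normal-form game** with players P1 and P2, action sets $\mathcal A_1,\mathcal A_2$ of sizes $m,n$, and utilities $u_1,u_2$, extended bilinearly to mixed strategies. We write $\mathrm{NE}(\mathcal G)$ for its set of **Nash equilibria** (NE). This set is compact, since it is cut out of a product of simplices by continuous weak inequalities. The only result that we import is the following.

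**Nash's theorem** [Nash, 1951]. *Every finite game has a Nash equilibrium in mixed strategies.*

For $b\in\mathcal A_2$, let $v_1(b):=\max_{a\in\mathcal A_1}u_1(a,b)$, and let $\mathrm{br}(b)\subseteq\mathcal A_1$ be the set of maximizers. We use two constants:

$$
\gamma:=\min\{v_1(b)-u_1(a,b)\mid b\in\mathcal A_2,\ a\in\mathcal A_1\setminus\mathrm{br}(b)\},
\qquad
R:=\max_{\mathcal A_1\times\mathcal A_2}u_1-\min_{\mathcal A_1\times\mathcal A_2}u_1 .
$$

Thus $\gamma>0$ is the least that P1 can lose by a wrong response. If there are no wrong responses, we set $\gamma:=1$.

**Definition 1** (KOC). The game $\mathcal G$ admits **no best-response utility tiebreaking** by P1 if, for each $b\in\mathcal A_2$, the value $u_2(a,b)$ is the same for all $a\in\mathrm{br}(b)$. We call this value $v_2(b)$.

In such a game, an **optimal commitment** is an action $b^*$ that maximizes $v_2$. In a **pure-commitment equilibrium**, P2 commits to such a $b^*$ and P1 best-responds, so the utilities are $(v_1(b^*),v_2(b^*))$.

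A **strict Pareto improvement** makes both players strictly better off (see also Kovařík et al. [2025, Sec. 2]). A statement holds for **generic payoffs** if it holds almost surely when all payoffs are drawn independently and uniformly from $[0,1]$.

## 3 Simulation Games

All of our results concern games that satisfy Definition 1. For these, it is irrelevant which best response follows a simulation, so KOC's model takes the following form.

**Definition 2** (KOC). For a cost $c\in\mathbb R$, the **simulation game** $\mathcal G^c_{\rm sim}$ is obtained from $\mathcal G$ by giving P1 one more action $\mathtt S$, with

$$u_1(\mathtt S,b):=v_1(b)-c,\qquad u_2(\mathtt S,b):=v_2(b).$$

The symbols $\mathcal A_1$, $\mathrm{br}$, $v_i$, $\gamma$ and $R$ always refer to the original game. We need only one property of simulation games: P1 never risks a mistake whose expected loss exceeds the price of avoiding all mistakes.

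**Lemma 3** (Likely actions meet best responses). *Let $\mathcal G$ satisfy Definition 1, and let $\pi_1$ be a best response to $\pi_2$ in $\mathcal G^c_{\rm sim}$. If $\gamma\,\pi_2(b)>c$, then*

$$\mathrm{supp}(\pi_1)\subseteq\mathrm{br}(b)\cup\{\mathtt S\}\qquad\text{and}\qquad u_2(\pi_1,b)=v_2(b).$$

## 4 Structural Properties

When simulation is cheap, every pure-commitment outcome is close to an equilibrium outcome. This holds whether or not $\mathcal G$ is a trust game.

**Proposition 4** (Equilibria near a commitment). *Let $\mathcal G$ satisfy Definition 1, let $b^*$ be an optimal commitment, and let $\varepsilon\in(0,\frac12]$. For every $c<\gamma\varepsilon/n$, the game $\mathcal G^c_{\rm sim}$ has a NE $\pi$ with*

$$\pi_2(b^*)\ge 1-\varepsilon,\qquad u_1(\pi)\ge v_1(b^*)-\varepsilon R,\qquad u_2(\pi)=v_2(b^*).$$

The proof follows Section 1.1. We let P2 choose freely only with probability $\varepsilon$, and make them play $b^*$ otherwise. In any equilibrium of this game, Lemma 3 applies both to $b^*$ and to P2's most frequent free choice $d$. These actions therefore earn $v_2(b^*)$ and $v_2(d)$, respectively. Since $d$ is a best response and $v_2(b^*)\ge v_2(d)$, the forced action is a best response too.

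## 5 Computational Aspects

Lemma 3 also recovers KOC's two theorems on generic games. They state these for $c\in(0,e_1)$, where $e_1$ is the first positive *breakpoint*. Part of the defining property of $e_1$ is that an equilibrium strategy of P1 at one cost in $(0,e_1)$ remains an equilibrium strategy throughout that interval. We use only the following weaker condition.

**Definition 5.** A cost $c>0$ is **cheap** if, for every $\pi\in\mathrm{NE}(\mathcal G^c_{\rm sim})$, the strategy $\pi_1$ is part of a NE of $\mathcal G^{c'}_{\rm sim}$ for some $c'<\gamma/n$.

Directly from the definitions, all costs in $(0,e_1)$ are cheap, as are all costs in $(0,\gamma/n)$.

**Theorem 1** (Generic games; KOC). *For generic payoffs and every cheap $c$:*

1. *In each NE of $\mathcal G^c_{\rm sim}$, either both strategies are pure or both have supports of size two.*
2. *All NE of $\mathcal G^c_{\rm sim}$ can be found with $O(mn)$ arithmetic operations and comparisons.*

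The reason is that P2 plays some action $b$ with probability at least $1/n$. Lemma 3 then confines P1 to $\mathtt S$ and the unique best response to $b$, which leaves a one-dimensional problem.

## 6 Effects on Players' Welfare

We now turn to the main theorem.

**Definition 6** (KOC). We call $\mathcal G$ a **generalized trust game** if each of its pure-commitment equilibria strictly Pareto-improves on each of its Nash equilibria.

**Theorem 2** (Simulation helps in trust games; KOC). *Suppose that $\mathcal G$ is a generalized trust game with no best-response utility tiebreaking by P1. Then there is $c_0>0$ such that, for every $c<c_0$, the game $\mathcal G^c_{\rm sim}$ has a NE $\pi$ that satisfies $\pi_1(\mathtt S)>0$ and strictly Pareto-improves on every NE of $\mathcal G$.*

This follows from Proposition 4 by taking $\varepsilon$ small. The proof shows that one can take

$$c_0=\frac{\gamma\,\delta}{2nR},\qquad\text{where}\quad \delta:=v_1(b^*)-\max_{\rho\in\mathrm{NE}(\mathcal G)}u_1(\rho)$$

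and $b^*$ is any optimal commitment. P2 then receives exactly their commitment utility, and P1 keeps at least half of the gain $\delta$.

## 7 Related Work

The model and Theorems 1 and 2 are due to KOC, and theirs is the only earlier proof of Theorem 2 that we know of. It splits into two cases, according to whether the optimal commitments share a best response. If they do, it applies Nash's theorem to an auxiliary game whose payoffs are regrets and "attractiveness ratios". It then assembles a profile from the solution and verifies five claims about it. This verification appeals to a structure lemma for cheap-simulation equilibria, which is in turn derived from an analysis of parametric linear programs. Our proof also applies Nash's theorem once, but to a game whose equilibria already give the desired profiles. This removes the case split, the ratios, the indifference equations and the structure theory.

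The phenomenon in Proposition 4 has a longer history in economics. Bagwell [1995] showed that slightly noisy observation can destroy the leader's advantage in pure-strategy equilibria. Van Damme and Hurkens [1997] showed that a mixed equilibrium retains this advantage, and Güth et al. [1998] proved an approximation result of this kind for generic games with more players. Várdy [2004] considered a follower who pays to observe the leader, which is essentially the present model, and showed that a mixed equilibrium preserves the value of commitment at small costs. Our contribution is the argument, which needs no separate treatment of multiple best responses or multiple optimal commitments.

Forcing a player to use a given strategy with some probability is also an old idea. It appears in the perturbed games of Selten [1975] and in the commitment types of reputation models [Kreps and Wilson, 1982; Milgrom and Roberts, 1982; Fudenberg and Levine, 1989]. Our auxiliary game has the same form as the one that defines restricted Nash responses [Johanson et al., 2007]. The step specific to our setting is that cheap simulation makes the forced action optimal, so that we obtain an exact equilibrium of the unrestricted game.

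## 8 Discussion

**Summary.** We derived KOC's theorem on trust games from the observation that likely actions always meet best responses. The same observation gave their results on the supports and computation of equilibria in generic games.

**Future Work.** Definition 1 enters the argument through the equality in Lemma 3. It would be interesting to know which commitment outcomes can be approximated when P1's choice among best responses does matter to P2.

**Limitations.** Like the original theorem, our result gives one good equilibrium and does not exclude bad ones. We have not optimized the threshold $c_0$. The proof uses finiteness, both for $\gamma>0$ and for finding a likely action; with continuous actions, arbitrarily small observation costs can destroy the value of commitment [Morgan and Várdy, 2007]. Finally, simulation must reveal the realized action. The theorem fails if it reveals only a mixed strategy [Kovařík et al., 2025].

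## A Proofs

### A.1 The Main Theorem

**Proof of Lemma 3.** For any $a\in\mathcal A_1\setminus\mathrm{br}(b)$,

$$
u_1(\mathtt S,\pi_2)-u_1(a,\pi_2)
=\sum_{b'\in\mathcal A_2}\pi_2(b')\big(v_1(b')-u_1(a,b')\big)-c
\ \ge\ \gamma\,\pi_2(b)-c\ >\ 0,
$$

because every summand is non-negative. Hence $\pi_1$ is supported on $\mathrm{br}(b)\cup\{\mathtt S\}$. Against $b$, each action in this set gives P2 the utility $v_2(b)$. ∎

**Proof of Proposition 4.** Consider the game with the same actions as $\mathcal G^c_{\rm sim}$ and with utilities

$$w_i(a,b):=(1-\varepsilon)\,u_i(a,b^*)+\varepsilon\,u_i(a,b).$$

By Nash's theorem, it has an equilibrium $(\pi_1,\sigma)$. Put $\pi_2:=(1-\varepsilon)\,b^*+\varepsilon\,\sigma$. Then, in $\mathcal G^c_{\rm sim}$:

- $\pi_1$ is a best response to $\pi_2$, because $w_1(\cdot,\sigma)=u_1(\cdot,\pi_2)$;
- $\sigma$ is a best response to $\pi_1$, because $w_2(\pi_1,\cdot)$ equals $\varepsilon\,u_2(\pi_1,\cdot)$ plus a constant.

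Choose $d\in\mathcal A_2$ with $\sigma(d)\ge 1/n$. Both $\pi_2(d)$ and $\pi_2(b^*)$ are at least $\varepsilon/n>c/\gamma$, so Lemma 3 applies to both actions. Since $b^*$ maximizes $v_2$ and $d\in\mathrm{supp}(\sigma)$,

$$u_2(\pi_1,b^*)=v_2(b^*)\ \ge\ v_2(d)=u_2(\pi_1,d)=\max_{b\in\mathcal A_2}u_2(\pi_1,b).$$

Thus $b^*$ is a best response to $\pi_1$, and so is the mixture $\pi_2$. It follows that $\pi:=(\pi_1,\pi_2)$ is a NE of $\mathcal G^c_{\rm sim}$ with $u_2(\pi)=v_2(b^*)$. Finally, for any $a^*\in\mathrm{br}(b^*)$, we have $u_1(\pi)\ge u_1(a^*,\pi_2)\ge v_1(b^*)-\varepsilon R$. ∎

**Proof of Theorem 2.** Fix an optimal commitment $b^*$. By Definition 6, $v_i(b^*)>u_i(\rho)$ for both players $i$ and all $\rho\in\mathrm{NE}(\mathcal G)$. As $\mathrm{NE}(\mathcal G)$ is non-empty and compact, the number $\delta=v_1(b^*)-\max_{\rho\in\mathrm{NE}(\mathcal G)}u_1(\rho)$ lies in $(0,R]$. Put $\varepsilon:=\delta/(2R)$ and $c_0:=\gamma\varepsilon/n$.

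For every $c<c_0$, Proposition 4 gives a NE $\pi$ of $\mathcal G^c_{\rm sim}$ such that, for all $\rho\in\mathrm{NE}(\mathcal G)$,

$$u_1(\pi)\ge v_1(b^*)-\delta/2>u_1(\rho)\qquad\text{and}\qquad u_2(\pi)=v_2(b^*)>u_2(\rho).$$

If $\pi_1(\mathtt S)$ were zero, then $\pi$ would be a NE of $\mathcal G$ and would strictly improve on itself. Hence $\pi_1(\mathtt S)>0$. ∎

### A.2 Generic Games

**Proof of Theorem 1.** Almost surely, each player's payoffs are pairwise distinct. Then each $\mathrm{br}(b)$ is a single action, Definition 1 holds, and the values $v_2(b)$ are distinct. Against the strategy $(1-p)\,a+p\,\mathtt S$, an action $d$ earns P2

$$L_{a,d}(p):=(1-p)\,u_2(a,d)+p\,v_2(d).$$

This function is constant if and only if $\mathrm{br}(d)=a$. Almost surely, the following also holds.

> $(*)$ If $\mathrm{br}(b)=a$ and $p\in[0,1]$, then at most one $d\ne b$ satisfies $L_{a,d}(p)=v_2(b)$. If such a $d$ exists, then $\mathrm{br}(d)\neq a$ and $0<p<1$.

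The second sentence follows from the distinctness of P2's payoffs. For the first, if two such actions $d\neq d'$ existed, then eliminating $p$ would give

$$\big(u_2(a,d)-v_2(b)\big)\big(v_2(d')-v_2(b)\big)=\big(u_2(a,d')-v_2(b)\big)\big(v_2(d)-v_2(b)\big).$$

For fixed $u_1$, this is a non-trivial polynomial equation in five different entries of $u_2$, so it holds with probability zero. There are finitely many triples $(b,d,d')$, which proves $(*)$.

*Part 1.* Let $\pi\in\mathrm{NE}(\mathcal G^c_{\rm sim})$. Since $c$ is cheap, some $(\pi_1,\pi_2')$ is a NE at a cost below $\gamma/n$. Choose $b$ with $\pi'_2(b)\ge1/n$ and let $a:=\mathrm{br}(b)$. By Lemma 3, $\pi_1=(1-p)\,a+p\,\mathtt S$ for some $p$. The action $b$ is a best response to $\pi_1$ and earns $v_2(b)$. This remains true at cost $c$, because P2's utilities do not depend on the cost.

If $b$ is P2's only best response, then $\pi_2=b$, and $c>0$ forces $p=0$. So $\pi$ is a pure NE of $\mathcal G$.

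Otherwise, by $(*)$, P2 has exactly one other best response $d$, with $\mathrm{br}(d)\ne a$, and $0<p<1$. Write $\pi_2=(1-q)\,b+q\,d$. P1's indifference between $a$ and $\mathtt S$ gives

$$q=\frac{c}{v_1(d)-u_1(a,d)}>0. \tag{A.1}$$

Moreover $q<1$, since otherwise $\mathrm{br}(d)$ would be strictly better than $\mathtt S$. Hence both supports have size two.

*Part 2.* In $O(mn)$ steps, we compute $\mathrm{br}$, $v_1$, $v_2$ and all pure NE of $\mathcal G$. These remain equilibria of $\mathcal G^c_{\rm sim}$ because $c>0$. Every other NE is described by a tuple $(a,b,p,d,q)$ as in Part 1, where $a$ is one of the at most $\min\{m,n\}$ values of $\mathrm{br}$. Given $a$, we find at most two candidate tuples in $O(n)$ steps:

- The action $b$ must be the unique maximizer of $v_2$ on $\{b'\mid\mathrm{br}(b')=a\}$, since each such $b'$ earns $v_2(b')$ against $\pi_1$.
- The probability $p$ lies in the interval $\{t\in[0,1]\mid L_{a,b'}(t)\le v_2(b)\text{ for all }b'\}$. It must be an endpoint, since the non-constant constraint for $b'=d$ is tight at $p$.
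- Each endpoint determines at most one $d$ by $(*)$, and then $q$ by (A.1).

Testing whether a candidate is a NE takes $O(m+n)$ steps, because its supports have size two. The total is $O\big(mn+\min\{m,n\}(m+n)\big)=O(mn)$. ∎
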